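\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{question}{Question}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ky}{K\{\bar{y}\}}
\newcommand{\bz}{\bar{\zeta}}
\DeclareMathOperator{\ann}{ann}

\begin{document}
\title[Exponents of differential ideals]{Kolchin's exponent problem for differential equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial ideal contains a power of its radical, but a differential ideal need not. The least such power, finite or infinite, is called the exponent of the ideal. Kolchin studied the exponent of the ideal generated by a first-order differential polynomial in 1941 and found the values $1$, $2$, and $\infty$; Ritt then posed the problem for higher order and for partial differential polynomials. We show that an ordinary differential polynomial of order $n$ in one unknown has infinite exponent if it has a zero in common with all of its first partial derivatives, and exponent at most $n+1$ otherwise. Each of the values $1,\dots,n+1$ occurs. The same condition guarantees a finite exponent for any number of unknowns and derivations. We also characterize the finite systems of ordinary equations of finite rank whose exponent is finite.
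\end{abstract}

\maketitle

\section{Introduction}
Hilbert's Nullstellensatz says that a polynomial vanishing on the zeros of an ideal $I$ has a power in $I$. Combined with the basis theorem, it says more: there is a single number $e$ such that every product of $e$ such polynomials lies in $I$. The first statement has an exact analogue for differential equations, but the second does not. For example, $y,y'',y^{(4)},\dots$ all vanish on the only solution of $y^{2}=0$, yet no product $yy''\cdots y^{(2k)}$ is a combination of $y^{2}$ and its derivatives (\cite{Levi}).

Let $K$ be a field of characteristic zero with commuting derivations $\delta_{1},\dots,\delta_{m}$. We call $m=1$ the \emph{ordinary} case. The ring $\Ky=K\{y_{1},\dots,y_{s}\}$ of differential polynomials is the polynomial ring in the derivatives $\delta^{\alpha}y_{l}$, $\alpha\in\N^{m}$. We write $[F]$ for the differential ideal generated by $F$ and $\{I\}$ for the radical of a differential ideal $I$. A \emph{zero} of $I$ is a solution in any differential field extension of $K$. An ordinary differential ideal has \emph{finite rank} if each of its zeros generates a differential field of finite transcendence degree over $K$. Ideals, including prime ideals, are not assumed to be differential unless we say so.

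\begin{defn}
The \emph{exponent} of a differential ideal $I$ is the least $e\geq1$ such that $\{I\}^{e}\subseteq I$. If there is no such $e$, the exponent is $\infty$.
\end{defn}

Kolchin \cite{KolchinExp} examined the exponent of $[F]$ for $F$ of order one in one unknown. In the third of the ``Questions for investigation'' that close his book \cite{Ritt}, Ritt asked that this theory be extended, in particular to higher order and to partial differential polynomials.

\begin{question}
For which differential polynomials $F$ is the exponent of $[F]$ finite, and what values can it take?
\end{question}

The answer depends on the following notion.

\begin{defn}
A \emph{multiple zero} of $F\in\Ky$ is a common zero of $F$ and all the partial derivatives $\partial F/\partial(\delta^{\alpha}y_{l})$.
\end{defn}

We answer the question in full in Kolchin's setting of one ordinary equation in one unknown, for every order $n$. The exponent is infinite if $F$ has a multiple zero, and is at most $n+1$ if it has none (Theorems \ref{bound} and \ref{dichotomy}). Every value from $1$ to $n+1$ is attained by an irreducible polynomial of order $n$ (Theorem \ref{sharp}). For instance,
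\[
[\,y-y'y''+\tfrac{1}{3}(y'')^{3}\,]
\]
has exponent $3$. Since consistency of a finite differential system over $\Q$ is decidable (\cite{Seidenberg}), it follows that finiteness of the exponent is decidable for such $F$ with rational coefficients.

We go beyond this setting in two directions. For any number of unknowns and derivations, a polynomial without multiple zeros has finite exponent (Theorem \ref{finite}). For a finite ordinary system of finite rank, the exponent is finite exactly when the linearization at every zero has a finite-dimensional solution space (Theorem \ref{systems}). We do not decide which polynomials \emph{with} multiple zeros have finite exponent when there are several unknowns or derivations. With several unknowns, some of them do.

The next section recalls earlier work and the standard facts that we use.

\section{Further background}

Earlier work falls into two groups. The first begins with \cite{KolchinExp}, where the exponent of a first-order equation is related to its singular solutions. In the cases that Kolchin settled, the exponent is $1$, $2$, or $\infty$. Ideals generated by an equation together with separants were later studied by Trushin \cite{Trushin}, Limonov \cite{Limonov}, and Zobnin and Limonov \cite{ZobninLimonov}, in connection with Kolchin's problem and with differential standard bases. We know of no previous finiteness criterion, or determination of the possible values, for order greater than one.

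The second group concerns particular ideals such as $[y^{p}]$, whose structure was found by Levi \cite{Levi}. Pogudin \cite{Pogudin} embedded $K\{y\}/[y^{p}]$ in an exterior algebra and used the embedding to answer another of Ritt's questions; see also \cite{AKS}, \cite{AP}. In Section \ref{infinitesec} we borrow his idea of testing membership on solutions with values in an exterior algebra.

We use the following basic facts freely (see \cite{Ritt}, \cite{KolchinBook}). Radical differential ideals of $\Ky$ satisfy the ascending chain condition. The minimal primes over a differential ideal are differential and finite in number; in particular, a proper differential ideal has a zero. If a radical differential ideal contains $GH$, then it contains the product of any derivative of $G$ with any derivative of $H$. Finally, the Krull dimension of a domain containing $K$ is at most its transcendence degree. Thus $\Ky/I$ has finite Krull dimension when $I$ has finite rank, and $K\{y\}/[F]$ has Krull dimension at most $n$ when $F\notin K$ is ordinary of order $n$.

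We also need two results from commutative algebra. They are due to McCoy \cite{McCoy} and found in \cite[Tag 05GH]{Stacks}, respectively.

\begin{thm}\label{mccoy}
If the $\rho$ rows of a finite matrix over a commutative ring $B$ are linearly independent over $B$, then the ideal generated by the $\rho\times\rho$ minors has zero annihilator.
\end{thm}

\begin{thm}\label{completion}
If $\fa$ is a finitely generated ideal of a commutative ring $B$ and $B/\fa$ is Noetherian, then the $\fa$-adic completion of $B$ is Noetherian.
\end{thm}

We keep the following conventions throughout.

\begin{enumerate}
\item When a differential ideal $I$ is under discussion, $R=\Ky/I$ and $N=\{I\}/I$ is the nilradical of $R$. The exponent is the least $e$ with $N^{e}=0$.

\item For a differential ring $B$, we write $B[\delta]$ for the ring of linear differential operators over $B$. The \emph{linearization} of $G\in\Ky$ is the vector $dG\in\Ky[\delta]^{s}$ whose $l$-th entry is
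\[
\sum_{\alpha}\frac{\partial G}{\partial(\delta^{\alpha}y_{l})}\,\delta^{\alpha}.
\]
The chain rule gives
\begin{equation}\label{chain}
d(\delta^{\gamma}G)=\delta^{\gamma}\cdot dG.
\end{equation}

\item A ring homomorphism $\varphi:R\rightarrow A$ has a \emph{Taylor map}
\[
\tau:R\rightarrow A[[t]]=A[[t_{1},\dots,t_{m}]],\qquad \tau(x)=\sum_{\beta}\varphi(\delta^{\beta}x)\frac{t^{\beta}}{\beta!}.
\]
This is a differential ring homomorphism for the derivations $\partial_{i}=\partial/\partial t_{i}$, and the constant term of $\tau(x)$ is $\varphi(x)$. It extends to a ring homomorphism $R[\delta]\rightarrow A[[t]][\partial]$.
\end{enumerate}

\section{A criterion for finite exponent}\label{finitesec}

In this section $I=[F]$, where $F\in\Ky\setminus K$ has order $n$, and $m$ and $s$ are arbitrary. The ideal $N$ need not be finitely generated, so the nilpotence of its elements does not by itself bound the exponent. We will show instead that its elements are locally divisible by all powers of certain finitely generated ideals. An element divisible by every power of $\fa$ annihilates any element killed by a power of $\fa$, and this is what makes long products vanish.

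For $q\geq0$, let $M_{q}$ be the image over $R$ of the Jacobian matrix of the polynomials $\delta^{\gamma}F$ with $|\gamma|\leq q$. It has one row for each $\gamma$, say $\rho$ in all, and finitely many non-zero columns. Let $\fd_{q}\subseteq R$ be the ideal of its $\rho\times\rho$ minors.

\begin{prop}\label{jacobian}
Every $x\in N$ is annihilated by a power of $\fd_{q}$ for some $q$.
\end{prop}

\begin{proof}
Lift $x$ to $X\in\Ky$. For some $q$, a power of $X$ is a combination of the $\delta^{\gamma}F$ with $|\gamma|\leq q$. All polynomials in this identity lie in a polynomial ring in finitely many derivatives. Let $B$ be the quotient of that ring by these $\delta^{\gamma}F$. If $D$ is a $\rho\times\rho$ minor of their Jacobian matrix, then $B[1/D]$ is smooth over $K$ and hence reduced. Since $X$ is nilpotent in $B$, a power of $D$ kills $X$ in $B$, and therefore in $R$. There are only finitely many such minors.
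\end{proof}

Let $L=(L_{1},\dots,L_{s})$ be the image of $dF$ in $R[\delta]^{s}$, and write $L_{l}=\sum_{|\alpha|\leq n}a_{l,\alpha}\delta^{\alpha}$. By \eqref{chain}, the rows of $M_{q}$ are the coefficient vectors of the $\delta^{\gamma}L$.

We order the monomials $t^{\beta}\partial^{\alpha}$ by comparing first $|\alpha|-|\beta|$, then $|\alpha|$, and then $(\alpha,\beta)$ lexicographically. This total order has three properties:

\begin{itemize}
\item It is compatible with addition of the exponents $(\alpha,\beta)$.
\item If $|\alpha|$ is bounded, only finitely many monomials exceed a given one. In particular, a non-zero operator in $A[[t]][\partial]$ has a greatest monomial.
\item The product $t^{\beta}\partial^{\alpha}\cdot t^{\beta'}\partial^{\alpha'}$ equals $t^{\beta+\beta'}\partial^{\alpha+\alpha'}$ plus an integer combination of smaller monomials, namely some $t^{\beta+\beta'-\gamma}\partial^{\alpha+\alpha'-\gamma}$ with $\gamma\neq0$.
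\end{itemize}

Attach the monomial $t^{\beta}\partial^{\alpha}$ to the element $\delta^{\beta}a_{l,\alpha}$ of $R$. By the second property we may list these elements, one for each triple $(l,\alpha,\beta)$ with $|\alpha|\leq n$, as a sequence
\[
g_{1},g_{2},g_{3},\dots
\]
along which the attached monomials weakly decrease. Put $\fa_{i}=(g_{1},\dots,g_{i})$ and $\fa_{0}=0$.

\begin{prop}\label{divisible}
For all $i,j\geq1$, the ideal $N$ maps to zero in the ring $A=(R/\fa_{i-1}^{\,j})[1/g_{i}]$.
\end{prop}

\begin{proof}
We may assume $A\neq0$. Let $\tau$ be the Taylor map of $R\rightarrow A$, and let $\fn=\fa_{i-1}A$, which is a nilpotent ideal. Say $g_{i}=\delta^{\beta}a_{l,\alpha}$. In the operator $\tau(L_{l})$, the coefficient of $t^{\beta}\partial^{\alpha}$ is the unit $g_{i}/\beta!$, and every greater monomial has its coefficient in $\fn$. Write $\tau(L_{l})=L^{0}+L^{1}$, where $L^{1}$ consists of the terms with those greater monomials.

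We claim that $\Lambda\,\tau(L_{l})\neq0$ for every non-zero $\Lambda\in A[[t]][\partial]$. Let $k\geq0$ be maximal such that the coefficients of all monomials of $\Lambda$ lie in $\fn^{k}$. Let $t^{\beta'}\partial^{\alpha'}$ be the greatest monomial whose coefficient $c$ in $\Lambda$ is not in $\fn^{k+1}$. Now work modulo $\fn^{k+1}$. There $\Lambda L^{1}=0$, and the coefficient of $t^{\beta+\beta'}\partial^{\alpha+\alpha'}$ in $\Lambda L^{0}$ is $cg_{i}/\beta!\neq0$. This proves the claim.

A linear relation $\sum c_{\gamma}\partial^{\gamma}\tau(L)=0$ among the rows of $\tau(M_{q})$ gives $\Lambda\,\tau(L_{l})=0$ for $\Lambda=\sum c_{\gamma}\partial^{\gamma}$. Hence these rows are linearly independent over $A[[t]]$ for every $q$. By Theorem \ref{mccoy} the ideal generated by $\tau(\fd_{q})$ has zero annihilator, and then so do its powers. Proposition \ref{jacobian} now gives $\tau(x)=0$ for all $x\in N$. Taking constant terms finishes the proof.
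\end{proof}

\begin{thm}\label{finite}
Let $F$ be an ordinary or partial differential polynomial in any number of unknowns. If $F$ has no multiple zero, then $\fa_{k}=R$ for some $k\geq1$, and the exponent of $[F]$ is at most $k$.
\end{thm}

\begin{proof}
The union of the $\fa_{i}$ is the differential ideal of $R$ generated by the $a_{l,\alpha}$. If it were proper, its preimage in $\Ky$ would have a zero, and this would be a multiple zero of $F$. So $\fa_{k}=R$ for some $k$.

We show by induction that a product of $i$ elements of $N$ is killed by a power of $\fa_{i}$. This is trivial for $i=0$. Suppose that $\fa_{i-1}^{\,j}x=0$, and let $z\in N$. By Proposition \ref{divisible}, $g_{i}^{h}z\in\fa_{i-1}^{\,j}$ for some $h$. Thus $xz$ is killed by $g_{i}^{h}$ as well as by $\fa_{i-1}^{\,j}$, and so by a power of $\fa_{i}$. Taking $i=k$ gives $N^{k}=0$.
\end{proof}

In finite rank, a count of dimensions does much better than this count of coefficients.

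\begin{prop}\label{descent}
Let $B$ be a commutative ring of Krull dimension at most $d$, and let $J$ be an ideal of $B$. Suppose that every prime $\fp$ contains a finitely generated ideal $\fa$ such that $JB_{\fp}\subseteq\fa^{j}B_{\fp}$ for all $j$. Then $J^{d+1}=0$.
\end{prop}

\begin{proof}
Let $x\in B$ and $z\in J$. Let $\fp$ be a minimal prime over $\ann(x)$, with $\fa\subseteq\fp$ as in the statement. The radical of $\ann(x)B_{\fp}$ is $\fp B_{\fp}$ and $\fa$ is finitely generated, so $\fa^{j}x=0$ in $B_{\fp}$ for some $j$. Hence $xz=0$ in $B_{\fp}$; that is, $\fp$ does not contain $\ann(xz)$.

Since $\ann(x)\subseteq\ann(xz)$, it follows that every prime containing $\ann(xz)$ properly contains a prime containing $\ann(x)$. If a product of $d+1$ elements of $J$ were non-zero, we could take a prime containing its annihilator and remove the factors one at a time. This would give a strict chain of $d+2$ primes, which is impossible.
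\end{proof}

\begin{thm}\label{bound}
Let $F\notin K$ be an ordinary differential polynomial of order $n$ in one unknown. If $F$ has no multiple zero, then the exponent of $[F]$ is at most $n+1$.
\end{thm}

\begin{proof}
Let $\fp$ be a prime of $R$. The $g_{i}$ generate the unit ideal, so there is a least $i$ with $g_{i}\notin\fp$. Then $\fa_{i-1}\subseteq\fp$, and Proposition \ref{divisible} gives $NR_{\fp}\subseteq\fa_{i-1}^{\,j}R_{\fp}$ for all $j$. Since $R$ has Krull dimension at most $n$, Proposition \ref{descent} gives $N^{n+1}=0$.
\end{proof}

\section{New examples of finite exponents}

From now on we work in the ordinary case. Our examples behave like Clairaut's equation: the derivative of $F$ is the product of the separant $S=\partial F/\partial y^{(n)}$ and $y^{(n+1)}-1$. Along a general solution $S$ is a polynomial of degree $n$ in the independent variable. Informally, $y^{(n+1)}-1$ may have a delta function at each of its $n$ roots, and the product of these delta functions is non-zero because the roots can collide. The proof constructs a ring in which this is literally the case.

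\begin{thm}\label{sharp}
Let $n\geq1$ and $1\leq e\leq n+1$. There is an irreducible $F\in K\{y\}$ of order $n$, with rational coefficients, such that $[F]$ has exponent $e$.
\end{thm}

\begin{proof}
We first treat $e=n+1$. Write $u_{j}=y^{(j)}$ and $v=u_{n}$. On $\Q[u_{0},\dots,u_{n}]$ consider the derivations
\[
D_{0}=\sum_{j<n}u_{j+1}\frac{\partial}{\partial u_{j}}+\frac{\partial}{\partial u_{n}},\qquad D_{1}=\frac{\partial}{\partial u_{n}}.
\]
For $0\leq k\leq n$ let
\[
b_{k}=\sum_{j=k}^{n}u_{j}\frac{(-v)^{j-k}}{(j-k)!}+\frac{(-v)^{n+1-k}}{(n+1-k)!}.
\]
Then $b_{n}=0$, and for $k<n$ direct differentiation gives
\[
D_{0}b_{k}=0,\qquad D_{1}b_{k}=\frac{(-v)^{n-k}}{(n-k)!}-b_{k+1}.
\]
For $k<n$ the difference $b_{k}-u_{k}$ involves only $u_{k+1},\dots,u_{n}$. Hence $v,b_{1},\dots,b_{n-1}$ are polynomial coordinates on $O=\Q[u_{1},\dots,u_{n}]$. Define
\[
F=b_{0}+\frac{1}{2}\sum_{k=2}^{n-1}b_{k}^{2}=u_{0}+G,\qquad G\in O.
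\]
Being monic and linear in $u_{0}$, the polynomial $F$ is irreducible and has no multiple zero. Its separant is
\[
S=D_{1}F=\frac{(-v)^{n}}{n!}+\sum_{k=2}^{n-1}b_{k}\frac{(-v)^{n-k}}{(n-k)!}-\Big(b_{1}+\sum_{k=2}^{n-1}b_{k}b_{k+1}\Big).
\]
This is non-zero, so $F$ has order $n$. Since $D_{0}F=0$, we have
\begin{equation}\label{clairaut}
F'=Sw,\qquad\text{where } w=y^{(n+1)}-1.
\end{equation}
By Theorem \ref{bound} it suffices to find $X\in\Q\{y\}$ in the radical of $[F]$ with $X^{n}\notin[F]$. We may do this over $\Q$, since $K\{y\}/[F]=K\otimes_{\Q}(\Q\{y\}/[F])$.

We begin by splitting $S$ into linear factors. Put
\[
E=(-1)^{n}n!\,S=v^{n}+p_{2}v^{n-2}+\dots+p_{n},
\]
where $p_{k}\in\Q[b_{1},\dots,b_{n-1}]$ (for $n=1$ we have $E=v$). The formula for $S$ shows that $v,p_{2},\dots,p_{n}$ are again polynomial coordinates on $O$, and in these coordinates $D_{0}=\partial/\partial v$. Let $\sigma_{j}=D_{0}^{n-j}E/(n-j)!$. Then $\sigma_{0}=1$, $\sigma_{1}=nv$, and $\sigma_{j}-p_{j}\in\Q[v,p_{2},\dots,p_{j-1}]$ for $j\geq2$. Therefore $O=\Q[\sigma_{1},\dots,\sigma_{n}]$.

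Embed $O$ in $\widetilde{O}=\Q[f_{1},\dots,f_{n}]$ by identifying $\sigma_{j}$ with the $j$-th elementary symmetric polynomial. Then $E=f_{1}\cdots f_{n}$. Because $D_{0}\sigma_{j}=(n-j+1)\sigma_{j-1}$, the derivation $D_{0}$ extends to $\widetilde{O}$ as $\sum_{i}\partial/\partial f_{i}$. It kills $\Delta=\prod_{i<j}(f_{i}-f_{j})$. The Jacobian determinant of $\sigma_{1},\dots,\sigma_{n}$ is $\pm\Delta$, so by Cramer's rule $\Delta D_{1}:O\rightarrow\widetilde{O}$ extends to a derivation $D_{2}$ of $\widetilde{O}$.

Next we adjoin the delta functions. For $U\subseteq\{1,\dots,n\}$ let $\widetilde{O}_{U}=\widetilde{O}[f_{i}^{-1}:i\in U]$, and put
\[
H_{U}=\widetilde{O}_{U}\Big/\sum_{i\in U}\widetilde{O}_{U\setminus\{i\}},\qquad T=\bigoplus_{U}H_{U}.
\]
Define the product $H_{U}\times H_{V}\rightarrow H_{U\cup V}$ by multiplying representatives if $U\cap V=\emptyset$, and to be zero otherwise. This makes $T$ a commutative ring, graded by $|U|$, with $H_{\emptyset}=\widetilde{O}$. A derivation of $\widetilde{O}$ preserves every $\widetilde{O}_{U}$, so it induces a derivation of $T$ that preserves degrees. We use angle brackets for classes in $H_{U}$. Let
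\[
\varepsilon=\sum_{i=1}^{n}\langle f_{i}^{-1}\rangle\in\bigoplus_{i}H_{\{i\}}.
\]
Then $S\varepsilon=0$, because every $f_{i}$ divides $S$.

Give $T$ the derivation $\delta=D_{0}+\varepsilon D_{2}$. On $O$ it agrees with $D_{0}+\varepsilon\Delta D_{1}$, so
\[
\delta(-G)=u_{1}-\varepsilon\Delta S=u_{1},\qquad \delta u_{j}=u_{j+1}\ \ (1\leq j<n),\qquad \delta u_{n}=1+\Delta\varepsilon.
\]
The differential homomorphism $\psi:\Q\{y\}\rightarrow T$ with $\psi(y)=-G$ therefore sends $y^{(j)}$ to $u_{j}$ for $1\leq j\leq n$. It follows that $\psi(F)=0$ and $\psi(w)=\Delta\varepsilon$.

Choose $h\geq\deg\Delta^{n}$ and let $X=E^{(n)}w^{(h)}\in\Q\{y\}$. By \eqref{clairaut}, $X$ lies in the radical of $[F]$. The operator $\varepsilon D_{2}$ raises degrees in $T$ by one, and $D_{0}^{n}E=n!$, so
\[
\psi(X)=(-1)^{h}\,n!\,h!\,\Delta\sum_{i=1}^{n}\langle f_{i}^{-h-1}\rangle+(\text{terms of degree at least }2).
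\]
As $T$ vanishes in degrees above $n$, the element $\psi(X)^{n}$ is a non-zero rational multiple of $\langle\Delta^{n}(f_{1}\cdots f_{n})^{-h-1}\rangle$. This class is non-zero, since $\Delta^{n}\notin(f_{1}^{h+1},\dots,f_{n}^{h+1})$. Thus $X^{n}\notin[F]$, and the exponent is exactly $n+1$.

For $2\leq e\leq n$, take the polynomial just constructed in order $e-1$ and replace $y$ by $y^{(n+1-e)}$. The result is irreducible of order $n$. The new quotient ring is a polynomial ring over the old one, so the exponent is still $e$. For $e=1$ take $F=y^{(n)}$.
\end{proof}

For $n=1$ and $n=2$ the construction gives $y-\frac{1}{2}(y')^{2}$ and the example in the introduction.

\section{Differential ideals of infinite exponent}\label{infinitesec}

We now show that multiple zeros really are an obstruction. The argument applies to systems, so we first give the corresponding definition. Let $\bz$ be a zero of $I\subseteq\Ky$ in a differential field $K'$, and write $(dG)_{\bz}\in K'[\delta]^{s}$ for the result of evaluating the coefficients of $dG$ at $\bz$. Let $M_{\bz}$ be the $K'$-span of the $(dG)_{\bz}$ with $G\in I$. By \eqref{chain} and the product rule, $M_{\bz}$ is the left $K'[\delta]$-module generated by the linearizations of any set of differential generators of $I$.

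\begin{defn}
The zero $\bz$ is \emph{degenerate} if $K'[\delta]^{s}/M_{\bz}$ has infinite dimension over $K'$.
\end{defn}

Equivalently, the linearized system at $\bz$ has an infinite-dimensional space of solutions in a differentially closed extension. For $I=[F]$ in one unknown, $\bz$ is degenerate exactly when $(dF)_{\bz}=0$; that is, when $\bz$ is a multiple zero.

We compare two estimates. Finite rank forces many linear relations among monomials modulo $\{I\}$, while a degenerate zero keeps many monomials independent modulo $I$.

\begin{prop}\label{growth}
Let $I$ have finite rank, and let $V_{w}\subseteq\Ky/\{I\}$ be the $K$-span of the monomials of degree at most $w$ in the derivatives of order at most $w$. Then $\dim_{K}V_{w}$ is bounded by a polynomial in $w$.
\end{prop}

\begin{proof}
Since $\{I\}$ is a finite intersection of prime differential ideals, we may assume it is prime. In the fraction field of $\Ky/\{I\}$, each $y_{l}$ has a derivative $y_{l}^{(k)}$ that is algebraic over the field generated over $K$ by the preceding ones. All later derivatives then lie in $K(y_{l},\dots,y_{l}^{(k)})$. So the fraction field is $K(\bar{z})$ for a finite tuple $\bar{z}$ containing the $y_{l}$.

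Let $h\in K[\bar{z}]$ be a common denominator of the $z_{i}'$. Then $B=K[\bar{z},1/h]$ is closed under $\delta$. If $B_{j}$ is the span of the monomials of degree at most $j$ in $\bar{z}$ and $1/h$, there is a $c\geq0$ with $\delta B_{j}\subseteq B_{j+c}$ for all $j$. Hence $V_{w}\subseteq B_{w(1+cw)}$, and $\dim B_{j}$ is bounded by a polynomial in $j$.
\end{proof}

Fix an even integer $r>0$. Form the exterior algebra over $K'$ on the symbols $\xi_{c}^{(j)}$, where $1\leq c\leq r$ and $j\geq0$, and extend the derivation of $K'$ by $\delta\xi_{c}^{(j)}=\xi_{c}^{(j+1)}$. The even part $\mathcal{E}$ is a commutative differential ring. Put
\[
\eta=\xi_{1}\xi_{2}\cdots\xi_{r}\in\mathcal{E}.
\]
For a finite set $\mathbf{k}=\{k_{1}<\dots<k_{p}\}\subseteq\N$, let $\eta_{\mathbf{k}}=\eta^{(rk_{1})}\cdots\eta^{(rk_{p})}$. Independence statements like the next one are familiar from \cite{Pogudin} and from principal subspaces of lattice vertex algebras (\cite{MilasPenn}). We include a short proof of the version we need.

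\begin{prop}\label{exterior}
We have $\eta^{(i)}\eta^{(j)}=0$ whenever $i+j<r$. The elements $\eta_{\mathbf{k}}$ are linearly independent over $K'$.
\end{prop}

\begin{proof}
Every term of $\eta^{(i)}\eta^{(j)}$ contains two derivatives of each $\xi_{c}$. In a non-zero term these two have different orders for each $c$, so the total order $i+j$ is at least $r$.

For the second assertion, regard $\mathbf{k}$ as an increasing vector, and let $\xi_{\mathbf{k}}=\prod_{i}\prod_{c}\xi_{c}^{(k_{i})}$. A term in the Leibniz expansion of $\eta_{\mathbf{l}}$ can be a non-zero multiple of $\xi_{\mathbf{k}}$ only if $\mathbf{l}$ has the same length as $\mathbf{k}$ and
\[
r\mathbf{l}=\pi_{1}\mathbf{k}+\dots+\pi_{r}\mathbf{k}.
\]
Here the permutation $\pi_{c}$ records how the derivatives of $\xi_{c}$ are distributed among the factors. In the Euclidean norm this gives $\|\mathbf{l}\|\leq\|\mathbf{k}\|$. Equality forces all the $\pi_{c}\mathbf{k}$ to equal $\mathbf{l}$, so that $\mathbf{l}=\mathbf{k}$ and every $\pi_{c}$ is the identity. In particular, the coefficient of $\xi_{\mathbf{k}}$ in $\eta_{\mathbf{k}}$ is a product of multinomial coefficients and is non-zero. Given a non-trivial linear combination of the $\eta_{\mathbf{l}}$, choose $\mathbf{k}$ of least norm among the indices that occur. Then $\xi_{\mathbf{k}}$ has non-zero coefficient in the combination.
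\end{proof}

\begin{thm}\label{infinite}
Let $I$ be a finitely generated ordinary differential ideal of finite rank, and let $\bz$ be a degenerate zero of $I$. For every $e$ there are $G_{1},\dots,G_{e}\in\{I\}$ such that $HG_{1}\cdots G_{e}\notin I$ for all $H\in\Ky$ with $H(\bz)\neq0$. In particular, $I$ has infinite exponent.
\end{thm}

\begin{proof}
The ring $K'[\delta]$ is a left and right principal ideal domain, so a finitely generated module over it is the direct sum of a free module and a module of finite dimension over $K'$. Thus $K'[\delta]^{s}/M_{\bz}$ has a non-zero homomorphism to $K'[\delta]$. In other words, there are operators $A_{1},\dots,A_{s}$, not all zero, such that $\sum_{l}L_{l}A_{l}=0$ for every $(L_{1},\dots,L_{s})\in M_{\bz}$. Renumber so that $A_{1}$ is non-zero and has the greatest order $h$.

Let $n$ bound the orders of a finite set of differential generators of $I$, and construct $\eta$ with $r>2(n+h)$. Define a differential homomorphism over $K'$ by
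\[
\psi:K'\{\bar{y}\}\rightarrow\mathcal{E},\qquad\psi(y_{l})=\zeta_{l}+A_{l}\eta.
\]
Expand a generator of $I$ around $\bz$ and apply $\psi$. The constant term is zero, and the linear term vanishes by the choice of the $A_{l}$. The remaining terms lie in the ideal generated by the $\eta^{(i)}\eta^{(j)}$ with $i,j\leq n+h$, which is zero by Proposition \ref{exterior}. Hence $\psi(I)=0$.

Put $z=y_{1}-\zeta_{1}$. For a finite set $\mathbf{k}$ of positive integers let $z_{\mathbf{k}}=\prod_{k\in\mathbf{k}}z^{(rk-h)}$. Grade $\mathcal{E}$ by total order of derivatives. Then $\eta_{\mathbf{k}}$ is homogeneous, and $\psi(z_{\mathbf{k}})$ is a non-zero scalar multiple of $\eta_{\mathbf{k}}$ plus terms of lower total order. By Proposition \ref{exterior}, the $\psi(z_{\mathbf{k}})$ are linearly independent.

Fix $u\geq0$ and consider the $2^{w}$ products $z_{\mathbf{k}}$ with $\mathbf{k}\subseteq\{u+1,\dots,u+w\}$. Modulo $K'\otimes_{K}\{I\}$ they all lie in $K'\otimes_{K}V_{r(u+w)}$. For large $w$, Proposition \ref{growth} shows that some non-trivial linear combination of them belongs to $K'\otimes_{K}\{I\}$. Choose $e$ such combinations using pairwise disjoint intervals. Their product is again a non-trivial linear combination of the $z_{\mathbf{k}}$, so its image under $\psi$ is non-zero.

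Expanding each factor as a $K'$-linear combination of elements of $\{I\}$, we obtain $G_{1},\dots,G_{e}\in\{I\}$ with $\psi(G_{1}\cdots G_{e})\neq0$. If $H(\bz)\neq0$, then $\psi(H)$ is the sum of $H(\bz)$ and a nilpotent element, so it is a unit. Thus $\psi(HG_{1}\cdots G_{e})\neq0$.
\end{proof}

Call a differential ideal $I$ a \emph{direct factor} of $[F]$ if $[F]=I\cap I^{*}$ for a differential ideal $I^{*}$ with $I+I^{*}=(1)$. This includes $[F]$ itself. Other direct factors arise when the zeros of $F$ split into disjoint closed sets, as happens when a singular zero is isolated. Ritt's question also concerns the exponents of such factors, and we can treat them at the same time.

\begin{thm}\label{dichotomy}
Let $F\notin K$ be an ordinary differential polynomial of order $n$ in one unknown, and let $I$ be a direct factor of $[F]$. If some zero of $I$ is a multiple zero of $F$, then $I$ has infinite exponent. Otherwise its exponent is at most $n+1$. In particular, $[F]$ has finite exponent if and only if $F$ has no multiple zero.
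\end{thm}

\begin{proof}
Choose $H\in I^{*}$ with $1-H\in I$. Then $HI\subseteq[F]$, and $H$ takes the value $1$ at every zero of $I$. If one of these zeros is multiple, Theorem \ref{infinite} applied to $[F]$ gives arbitrarily long products of elements of $\{[F]\}\subseteq\{I\}$ that do not lie in $I$.

Otherwise the elements $g_{i}$ of Section \ref{finitesec} generate the unit ideal of $K\{y\}/I$. The local rings of $K\{y\}/I$ are among those of $K\{y\}/[F]$, so the proof of Theorem \ref{bound} applies unchanged.
\end{proof}

For example, the only multiple zero of $y^{2}+(y')^{3}$ is $y=0$, and it is isolated by the low power theorem (\cite{Ritt}). The factor belonging to this zero has infinite exponent, while the factor belonging to the general solution has exponent at most $2$.

\section{Finite-rank systems}

For a system, the absence of degenerate zeros gives no bound in terms of the order alone: $[y',y^{p}]$ has exponent $p$. It does still imply finiteness. In place of Proposition \ref{divisible} we use the following statement, which is proved in the appendix.

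\begin{prop}\label{hurwitz}
Let $I$ be an ordinary differential ideal with no degenerate zero. Every prime $\fp$ of $R$ contains a finitely generated ideal $\fa$ such that $R_{\fp}/\fa R_{\fp}$ is Noetherian. If $\fp$ is differential, we may moreover arrange that $(R/\fa)[1/h]$ is Noetherian for some $h\notin\fp$.
\end{prop}

\begin{thm}\label{systems}
A finitely generated ordinary differential ideal of finite rank has finite exponent if and only if it has no degenerate zero.
\end{thm}

\begin{proof}
One direction is Theorem \ref{infinite}. For the other, suppose that $I$ has no degenerate zero.

Let $P$ be a prime differential ideal of $R$, and choose $\fa$ and $h$ as in Proposition \ref{hurwitz}. By Theorem \ref{completion} the $\fa$-adic completion of $R[1/h]$ is Noetherian, so some power $N^{\mu(P)}$ maps to zero in it. Consequently $N^{\mu(P)}R_{Q}\subseteq Q^{j}R_{Q}$ for all $j$ and all prime differential ideals $Q\supseteq P$ with $h\notin Q$. These $Q$ form a non-empty open subset of the closure of $P$ in the space of prime differential ideals. That space is Noetherian, so by Noetherian induction finitely many such subsets cover it. We obtain a single $\mu$ such that
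\begin{equation}\label{uniform}
N^{\mu}R_{Q}\subseteq Q^{j}R_{Q}\quad\text{for all $j$ and all prime differential ideals $Q$.}
\end{equation}

Now let $\fp$ be any prime of $R$, with residue field $\kappa$, and let $A=R_{\fp}/\fp^{j}R_{\fp}$. Regard the Taylor map $\tau$ of $R\rightarrow A$ as taking values in the Laurent series ring $A((t))$. The kernel of $A((t))\rightarrow\kappa((t))$ has $j$-th power zero, and every element outside it is a unit. Its preimage under $\tau$ is a prime differential ideal $Q$. Thus $\tau$ factors through $R_{Q}/Q^{j}R_{Q}$, and \eqref{uniform} gives $\tau(N^{\mu})=0$. Taking constant terms, we find $N^{\mu}R_{\fp}\subseteq\fp^{j}R_{\fp}$ for all $j$.

By Proposition \ref{hurwitz}, $\fp R_{\fp}$ is generated by finitely many elements of $\fp$. So Proposition \ref{descent} applies to $J=N^{\mu}$, and $N^{\mu(d+1)}=0$, where $d$ is the Krull dimension of $R$.
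\end{proof}

Neither hypothesis can be dropped. The differential ideal $[y]^{2}$ has finite rank, a degenerate zero, and exponent $2$, but it is not finitely generated. The polynomial $y_{1}y_{2}-y_{3}^{2}$ has a multiple zero and generates a radical differential ideal, because the jet schemes of a local complete intersection with rational singularities are reduced (\cite{Mustata}). This second example also shows that the converse of Theorem \ref{finite} fails for several unknowns.

\section{Appendix}

The following computation is a version for systems of a lemma of Hurwitz \cite{Hurwitz}; compare \cite{DenefLipshitz} and \cite{Limonov}.

\begin{proof}[Proof of Proposition \ref{hurwitz}]
Regard $\fp$ as a prime of $\Ky$ containing $I$, with residue field $\kappa$. Let $P$ be the set of elements that lie in $\fp$ together with all their derivatives. It is the kernel of the Taylor map to $\kappa[[t]]$, so it is a prime differential ideal containing $I$. Let $\bz$ be the image of $\bar{y}$ in the fraction field of $\Ky/P$.

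Since $\bz$ is not degenerate, for each $i$ the module $M_{\bz}$ contains a vector whose only non-zero entry is the $i$-th. We have $(d(HG))_{\bz}=H(\bz)(dG)_{\bz}$ for $G\in I$. After clearing denominators we may therefore take this vector to be $(dG_{i})_{\bz}$ with $G_{i}\in I$. Put $a_{ilj}=\partial G_{i}/\partial y_{l}^{(j)}$. Then $a_{ilj}\in P$ for $l\neq i$, and some $a_{iij}$ is not in $P$. By \eqref{chain} and the Leibniz rule, for integers $q\geq0$ and $c\geq-q$,
\begin{equation}\label{leibniz}
\frac{\partial G_{i}^{(q)}}{\partial y_{l}^{(q+c)}}=\sum_{j\geq\max(c,0)}\binom{q}{j-c}a_{ilj}^{(j-c)}.
\end{equation}

Let $c_{i}$ be the greatest integer $c$ such that $a_{iij}^{(j-c)}\notin\fp$ for some $j\geq\max(c,0)$. It exists because some $a_{iij}\notin P$. The elements $a_{ilj}^{(j-c)}$ with $c_{i}\leq c\leq j$ form a finite set $\mathcal{A}$. Let $\fa$ be the ideal generated by $\mathcal{A}\cap\fp$.

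Suppose $k$ exceeds all the $c_{i}$ and the orders of all members of $\mathcal{A}$. Then $\Ky/\fa$ is a polynomial ring in the derivatives of order at least $k$ over the $K$-algebra generated by those of lower order. By \eqref{leibniz}, the partial derivatives of $G_{i}^{(k-c_{i})}$ with respect to these variables all lie in $\fa$, except for the one with respect to $y_{i}^{(k)}$. That one is
\[
\phi_{i,k}=\sum_{j\geq\max(c_{i},0)}\binom{k-c_{i}}{j-c_{i}}a_{iij}^{(j-c_{i})},
\]
which has order less than $k$. Since the characteristic is zero,
\begin{equation}\label{solve}
G_{i}^{(k-c_{i})}\equiv\phi_{i,k}\,y_{i}^{(k)}+(\text{terms of order less than }k)\pmod{\fa}.
\end{equation}
The binomial coefficients in $\phi_{i,k}$ have distinct degrees as polynomials in $k$, so modulo $\fp$ the sum is a non-zero polynomial in $k$. Hence there is a $k_{0}$ such that \eqref{solve} holds and $\phi_{i,k}\notin\fp$ for all $i$ and all $k\geq k_{0}$.

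Let $B$ be the polynomial ring over $K$ in the derivatives of order less than $k_{0}$. By \eqref{solve} and induction on the order, the image of $B_{B\cap\fp}\rightarrow R_{\fp}/\fa R_{\fp}$ contains the image of $R$. If $H\notin\fp$ has the same image as $b/b_{1}$, then $b\notin\fp$, so the image contains $1/H$ as well. The map is therefore onto, and $R_{\fp}/\fa R_{\fp}$ is Noetherian.

Finally, suppose that $\fp$ is differential. For $j>c_{i}$ we have $a_{iij}\in\fp$ by the maximality of $c_{i}$, and so $a_{iij}^{(j-c_{i})}\in\fa$. It follows that $c_{i}\geq0$, that $h_{i}=a_{iic_{i}}$ is not in $\fp$, and that $\phi_{i,k}\equiv h_{i}\pmod{\fa}$ for all $k\geq k_{0}$. With $h=h_{1}\cdots h_{s}$, equation \eqref{solve} shows that $(R/\fa)[1/h]$ is generated by $B$ and $1/h$. Hence it is Noetherian.
\end{proof}

\end{document}
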